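\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbf{R}}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Exact moduli and topological rigidity of generic singularities of implicit systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the moduli space of pleated singular points, the one case left open in the classification of generic implicit systems on the plane by Davydov, Ishikawa, Izumiya and Sun. At these points the topological and smooth orbital classifications coincide, and for analytic systems they coincide with the analytic one. In every dimension $n\ge3$ we find the exact moduli at a generic point of the fold, and prove that every topological equivalence there is smooth.
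\end{abstract}

\section{Introduction.}

We regard an {\it implicit system} of first order differential equations on $\R^n$ as an $n$-dimensional submanifold $S$ of $T\R^n$. Its {\it folding} is the projection $\pi:S\to\R^n$. Away from the zero section it also has a {\it $1$-folding}, the projection to the space of directions $PT\R^n$.

Davydov, Ishikawa, Izumiya and Sun \cite[Theorem 2.4]{DIIS} listed the singularities of a generic system on the plane at the critical points of its folding. All their normal forms but one have finitely many parameters. The exception is the {\it pleated singular point}
$$
\dot x=1,\qquad x=\dot y\,\varphi(y,\dot y),
$$
where only the $2$-jet of $\varphi$ is restricted. The list does not tell when two such systems are equivalent, and the exact description of their moduli space is stated as an open problem in \cite[Remark 2.10]{DIIS}.

The phase curves at such a point come from sections of a swallowtail \cite{B}, and Davydov \cite{Da} showed that functional moduli occur even for topological equivalence; see also \cite{CR}. Hayakawa, Ishikawa, Izumiya and Yamaguchi \cite{HIIY} classified these points together with a fixed first integral. Kurokawa \cite{K}, whose result is the closest to ours, used changes of the integral to normalize their modulus along a curve, and found two smooth invariants, a sign and a number. The related web geometry is discussed by Nakai \cite{N}. For generic families of plane curves, Dufour proved that topological equivalence implies smooth equivalence \cite{Du1} (see also \cite{DK}), and found the moduli at a cusp \cite{Du2}. His cusp is the Clairaut one, where the graph of the first integral is smooth, so pleated singular points are not in his list.

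In this paper we solve the problem. We give a normal form at every pleated singular point, and show that its data are a complete and irredundant set of invariants for both smooth and topological orbital equivalence (Theorem \ref{pleat}). We also give the analytic classification (Theorem \ref{analytic}).

We then turn to dimension $n\ge3$. Lifted vector fields and first integrals of implicit systems have been studied in \cite{R,ZR}. Here we consider the orbital classification of the systems themselves at the simplest singularity, the folded regular point. On the plane it has the single form $\dot x=\pm1$, $\dot y^2=x$. For $n\ge3$ we show that it carries $n-2$ arbitrary functions of $n$ variables, even topologically, and we determine the moduli exactly under explicit genericity conditions (Theorems \ref{rigid} and \ref{fold}). The other singularities in dimension $n\ge3$ are not treated.

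The results are stated in section 2. They are proved in section 3 for pleats and in section 4 for folds.

\section{Classification of singularities.}

All objects are germs at the origin, and smooth means $C^\infty$. When two systems are compared, a bar marks the objects belonging to the second.

\subsection{Integral diagrams.}

Let $V(P)$ be the velocity represented by $P\in S$. We consider critical points of $\pi$ of corank one at which $V$ is transversal to the image of $d\pi$ and the $1$-folding is an immersion. Such a point is a {\it folded regular point} if $\pi$ is a fold. It is a {\it pleated singular point} if $n=2$ and $\pi$ is a Whitney pleat.

The vector field $\mathrm{adj}(d\pi)V$ on $S$ does not vanish. Off the critical set its integral curves are the trajectories of the system, and on the critical set it spans $\ker d\pi$. A {\it first integral} is a submersion $\mu:(S,0)\to(\R^{n-1},0)$ whose fibres are these curves. As in \cite{DIIS,HIIY}, an {\it equivalence} is a triple of invertible germs $(\kappa,\psi,\phi)$ with
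$$
\bar\pi\circ\psi=\phi\circ\pi,\qquad \bar\mu\circ\psi=\kappa\circ\mu .
$$
It is {\it topological}, {\it smooth} or {\it analytic} if the three germs are homeomorphisms, diffeomorphisms or analytic diffeomorphisms. It is {\it orbital} if it preserves the direction of motion. For a smooth equivalence this means that $d\phi(V)$ is a positive multiple of $\bar V\circ\psi$. {\it All equivalences below are orbital.}

\subsection{Classification at pleated singular points.}

For $\ep=\pm1$ and a function $\alpha(x,y)$ with $\alpha(0)=0$, $\alpha_y(0)\ne0$, consider the following system, whose surface is parametrized by $(u,y)$:
\begin{equation}\label{sys}
x=u^3-3yu,\qquad \dot x=1,\qquad
\dot y=-\frac{3\alpha_x+4\ep u}{3\alpha_y+6\ep u^2}.
\end{equation}
It has a pleated singular point. The function $w=u^4-2yu^2$ satisfies
\begin{equation}\label{dw}
dw=\tfrac43u\,dx+2u^2dy,
\end{equation}
so $\alpha\circ\pi+\ep w$ is a first integral. The closure of the set of points with three preimages is $\Delta=\{x^2\le4y^3\}$.

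\begin{center}
{\bf Table 1}\\[1mm]
\renewcommand{\arraystretch}{1.3}\small
\begin{tabular}{|l|l|l|}
\hline
Category & Function $\alpha$ in (\ref{sys}) & Restrictions\\ \hline
Smooth & $y+by^2+x\beta(x,y)$ & $b\in\R$, \ $\beta_x(0)=\beta(0)\beta_y(0)$\\ \hline
Analytic & $\eta(y)+ax\,\eta'(y)\sqrt{\eta(y)/y}+x^2\gamma(x,y)$ &
$a\neq0$, \ $\eta(0)=0$, \ $\eta'(0)=1$\\ \hline
\end{tabular}
\end{center}

\begin{theorem}\label{pleat}
At a pleated singular point, every system is smoothly equivalent to a system {\rm(\ref{sys})} with $\alpha$ from the first line of Table 1. For two such normal forms the following are equivalent:
\begin{itemize}
\item[\rm(1)] they are topologically equivalent;
\item[\rm(2)] they are smoothly equivalent;
\item[\rm(3)] $\ep=\bar\ep$, $b=\bar b$ and $\beta=\bar\beta$ on $\Delta$.
\end{itemize}
Moreover, every topological equivalence between them is the identity over $\Delta$.
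\end{theorem}

Thus the smooth and the topological moduli spaces are both
$$
\{\pm1\}\times\R\times\{\,\beta|_\Delta \ :\ \beta_x(0)=\beta(0)\beta_y(0)\,\}.
$$

\begin{rem}
Without the condition on $\beta$, and up to a change of notation, this is the form of Kurokawa \cite{K}, and $\ep,b$ are his invariants. That form is never unique: by Lemma \ref{shift}, each class contains a one-parameter family of such forms with different $\beta|_\Delta$.
\end{rem}

\begin{theorem}\label{analytic}
{\rm(1)} Two analytic systems which are topologically equivalent at pleated singular points are analytically equivalent there.

{\rm(2)} If the invariant $a=\beta(0)$ of an analytic system is nonzero, then the system is analytically equivalent to exactly one system {\rm(\ref{sys})} with $\alpha$ from the second line of Table 1, where $\eta$ and $\gamma$ are analytic.
\end{theorem}

\subsection{Classification at folded regular points.}

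Let $n=m+1\ge3$, and let $\mu$ be any first integral at a folded regular point. Choose coordinates with $\pi(u,y)=(x,y)=(u^2,y)$, $y\in\R^m$. Since $\mu_u=0$ on $u=0$, Whitney's theorem on even functions gives $\mu=A(u^2,y)+u^3f(u^2,y)$, with $A_y(0)$ invertible. Taking $A$ as the new $y$, we obtain
\begin{equation}\label{pre}
\pi=(u^2,y),\qquad \mu=y+u^3f(u^2,y).
\end{equation}
Up to a positive factor the system is then
\begin{equation}\label{sysn}
x=u^2,\qquad\dot x=\ep=\pm1,\qquad (\mathrm{Id}+u^3f_y)\dot y=-\ep u\left(\tfrac32f+xf_x\right).
\end{equation}
The $1$-folding is an immersion if and only if $f(0)\ne0$.

Put $\sigma(u,y)=(-u,y)$ and $\nu=\mu\circ\sigma$. The space $\Lambda=d\mu(\ker d\nu)$ is spanned by $u^2v$, where
$$
v=(\mathrm{Id}-u^3f_y)^{-1}(3f+2xf_x).
$$
We call the point {\it ample} if the Taylor coefficients in $u$ of the restriction of $v$ to $\mu^{-1}(0)$ span $\R^m$. This property is invariant under smooth equivalence, since $\Lambda$ is. The coefficient of $u^{2j}$ is $(2j+3)\pa_x^jf(0)/j!$ plus terms depending only on the $\pa_x^if(0,\cdot)$ with $i<j$. So ampleness fails only for a set of $f$ of infinite codimension.

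\begin{theorem}\label{rigid}
Let $n\ge3$, and let $(\kappa,\psi,\phi)$ be a topological equivalence between two systems at ample folded regular points. Then $\kappa$ and $\psi$ are smooth diffeomorphisms, and $\phi$ agrees on $\pi(S)$ with a smooth diffeomorphism.
\end{theorem}

Write $f=X_0(y)+xX_1(y)+x^2X_2(y)+O(x^3)$ and regard the $X_j$ as vector fields on $\R^m$. Put
$$
E_1=X_0,\qquad E_2=X_1,\qquad E_{j+1}=[X_0,E_j]\quad(j\ge2).
$$
We call the point {\it nondegenerate} if $E_1,\dots,E_m$ are independent at $0$ and, in case $m\ge3$, so are $E_1,\dots,E_{m-1},X_2$. This is an open and dense condition on a finite jet of $f$. Its invariance is shown in section 4.2. In Table 2, $e_1,\dots,e_m$ is the standard basis and $\pa_1=\pa/\pa y_1$.

\begin{center}
{\bf Table 2}\\[1mm]
\renewcommand{\arraystretch}{1.3}\small
\begin{tabular}{|l|l|l|}
\hline
 & Map $f$ in (\ref{sysn}) & Restrictions\\ \hline
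$n=3$ & $(1,\ x+x^2g(x,y))$ & $g=\pa_1g=0$ on $x=y_1=0$\\ \hline
$n\ge4$ & $e_1+xX(y)+x^2Z(x,y)$ &
$\pa_1^{j-2}X=e_j$ on $y_1=\dots=y_{j-1}=0$, \ $2\le j\le m$;\\
&& the first component of $Z$ is zero;\\
&& $Z(0,y)\equiv\pm\pa_1^{m-2}X$ modulo $e_1$ and $\pa_1^iX$, $1\le i\le m-3$\\ \hline
\end{tabular}
\end{center}

\begin{theorem}\label{fold}
At a nondegenerate folded regular point, every system is smoothly equivalent to a system {\rm(\ref{sysn})} with $f$ from Table 2. Two such normal forms are smoothly equivalent if and only if $\ep=\bar\ep$ and the following holds on $x\ge0$:
\begin{itemize}
\item for $n=3$, $g(x,y_1,y_2)=\lambda^2\bar g(\lambda^2x,\lambda^3y_1,\lambda^5y_2)$ for some constant $\lambda\ne0$;
\item for $n\ge4$, $\bar f=f$ or $\bar f(x,y)=-Rf(x,Ry)$, where $R$ is the linear map with $Re_1=-e_1$ and $Re_j=(-1)^{j-1}e_j$ for $j\ge2$.
\end{itemize}
\end{theorem}

By Theorem \ref{rigid}, at ample points the same conditions decide topological equivalence.

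\section{Singularities at a pleat.}

We first fix the integral. Then we find which changes of the integral can be induced by a topological equivalence, and finally we take a section of their action.

\subsection{Adapted coordinates.}

Coordinates are {\it adapted} to a first integral $\mu$ if
$$
\pi(u,y)=(u^3-3yu,y),\qquad \mu=\alpha\circ\pi+\ep w,\qquad \ep=\pm1,\qquad\dot x>0 .
$$
In them $\alpha_y(0)\ne0$, and the system is (\ref{sys}) up to a positive factor. The smooth versions of the next two lemmas are due to \cite{HIIY}. We include proofs because we need some additions.

\begin{lemma}\label{adapt}
Every first integral has adapted coordinates. They can be chosen analytic if the data are analytic. For a smooth one-parameter family of integrals they can be chosen, locally in the parameter, to depend smoothly on it.
\end{lemma}

\begin{proof}
Put $\pi$ in the above Whitney form. As $\mu_u$ vanishes on the critical set, $\mu_u=3(u^2-y)A$ for some function $A$. Hence $d\mu=A\,dx+B\,dy$ with $B=\mu_y+3uA$. We have $B(0)\ne0$ and $B_u(0)=0$. The slope of the velocity is $-A/B$, so the immersion condition says that $A_u(0)\ne0$. Put
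$$
F(t,x,y)=\mu(t,y)+A(t,y)(x-t^3+3yt).
$$
Then $F_t=A_t\cdot(x-t^3+3yt)$. So the critical set of $F$ is $S$, and $F=\mu$ on it. Also $F(t,0,0)$ has order $4$, and $1,F_x,F_y$ at $x=y=0$ form a basis of $\R[[t]]/(t^3)$. Thus $F$ is an $\mathcal R^+$-miniversal deformation of $\pm t^4$.

The same holds for $F_0=-\frac13t^4+2yt^2+\frac43xt$, which equals $w$ on its critical set. By the uniqueness of miniversal deformations \cite{AGV},
$$
F=\ep F_0\big(T(t,x,y),\phi(x,y)\big)+\alpha(\phi(x,y))
$$
for a diffeomorphism $(T,\phi)$. Restrict this identity to the critical set. If necessary, change the signs of $u$ and $x$ to make $\dot x>0$.

All steps are valid in the analytic category. In a family, apply versality with the parameter as an additional deformation parameter. The resulting maps fix the origin, since it is the only pleat point.
\end{proof}

Over $\Delta$ the equation $u^3-3yu=x$ has roots $u_-\le u_0\le u_+$, which define three sheets of $S$. Let $\mu_j$ and $w_j$, $j\in\{-,0,+\}$, be the values of $\mu$ and $w$ on these sheets, regarded as functions on $\Delta$.

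A topological equivalence preserves $\Delta$, since it preserves the number of preimages. It also preserves each sheet. Indeed, the middle sheet is the only one adjacent to both others, and trajectories enter $\pi^{-1}(\Delta)$ through the sheet $u_-$ and leave it through the sheet $u_+$.

Write $x=\theta y^{3/2}$ with $|\theta|\le2$. By weighted homogeneity,
\begin{equation}\label{diff}
\mu_\pm-\mu_0=\ep(w_\pm-w_0)=\ep y^2d_\pm(\theta).
\end{equation}
By (\ref{dw}), $\pa w_j/\pa x=\frac43u_j$. Evaluating at the end points, we see that $d_+$ increases strictly from $0$ to $9$ and $d_-$ decreases strictly from $9$ to $0$. Also $d_\pm(0)=3$.

\begin{lemma}\label{strict}
Let $\mu$ and $\bar\mu$ be written in adapted coordinates.

{\rm(1)} If a topological equivalence satisfies $\bar\mu\circ\psi=\mu$ over $\Delta$, then it is the identity over $\Delta$, $\ep=\bar\ep$, and $\alpha=\bar\alpha$ on $\Delta$.

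{\rm(2)} If $\ep=\bar\ep$ and $\alpha=\bar\alpha$ on $\Delta$, then the systems are smoothly equivalent.
\end{lemma}

\begin{proof}
(1) The two differences (\ref{diff}) are preserved. Their sign determines $\ep$, their ratio determines $\theta$, and then their sum determines $y$. So $\phi$ is the identity on $\Delta$, and the rest follows.

(2) The function $\gamma=\bar\alpha-\alpha$ vanishes to infinite order on $\Delta$. For $0\le t\le1$ put $B_t=\alpha_y+t\gamma_y+2\ep u^2$, which does not vanish. The field
$$
Y_t=-\frac{\gamma\circ\pi}{B_t}\Big(\pa_y+\frac{u}{u^2-y}\,\pa_u\Big)
$$
on $S$ is smooth, since $\gamma\circ\pi=0$ on $u^2=y$. By (\ref{dw}) it satisfies $Y_t(\mu+t\gamma\circ\pi)=-\gamma\circ\pi$.

It projects to zero on $\Delta$, and to $-(\gamma/B_t)\pa_y$ outside $\Delta$, where $u=u(x,y)$ is the only real root. There $u^2>4y$, so $u^2-y\ge\frac12(u^2+|y|)$. The derivatives of $u(x,y)$ are polynomials in $u$, $y$ and $(u^2-y)^{-1}$. Hence they are bounded by negative powers of the distance to the origin, and so of the distance to $\Delta$. As $\gamma$ is flat on $\Delta$, the projected field is smooth. The flows of the two fields give the equivalence.
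\end{proof}

\subsection{Holonomy and topological equivalence.}

Call $\mu$ {\it normalized} if $\alpha_y(0)=1$. This is achieved by multiplying $\mu$ by $\pm\lambda^4$ and $(u,y,x)$ by $(\lambda,\lambda^2,\lambda^3)$, for a suitable $\lambda>0$. For a normalized integral we write
\begin{equation}\label{taylor}
\alpha=y+ax+by^2+a_1xy+a_2x^2+(\text{terms of degree}\ge3).
\end{equation}
On $\Delta$ we have $\mu_j=y+O(y^{3/2})$, which is positive away from the origin.

The ray $\Gamma=\{x=0,\ y\ge0\}$ is the set where $\mu_+=\mu_-$. Define the {\it holonomy} $h$ by
\begin{equation}\label{hol}
h(\alpha(0,y))=\alpha(0,y)+3\ep y^2 ,
\end{equation}
so that $h(\mu_0)=\mu_\pm$ on $\Gamma$. Then $h(s)=s+3\ep s^2-6\ep bs^3+O(s^4)$. Conversely, by (\ref{hol}), the restriction of $h$ to $s\ge0$ determines $\alpha$ on $\Gamma$.

For any integral that is positive over $\Delta\setminus\{0\}$, the quadratic coefficient of $h$ is $3\ep/\alpha_y(0)^2$. Replacing $\mu$ by $\kappa\circ\mu$, with $\kappa$ increasing, conjugates $h$ by $\kappa$ on $s\ge0$. So if $\mu$ is normalized and $\kappa'(0)=1$, then $\kappa\circ\mu$ is normalized and has the same $\ep$.

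By a theorem of Takens \cite{T}, a smooth germ $s+ks^2+O(s^3)$ with $k\ne0$ is the time-one map of a smooth vector field. Write this field for $h$ as $3\ep\,\xi(s)\pa_s$, with $\xi=s^2-\rho s^3+O(s^4)$, and let $\tau$ be a primitive of $1/\xi$ on $s>0$. Then
\begin{equation}\label{tau}
\tau(s)=-\frac1s+\rho\log s+r(s),\qquad \tau\circ h=\tau+3\ep,\qquad \rho=2b+3\ep,
\end{equation}
where $r$ is smooth at $0$. The value of $\rho$ comes from the coefficient of $s$ in the middle equation.

\begin{lemma}\label{conj}
If $\rho=\bar\rho$ and $c\in\R$, then the solution $\kappa$ of $\bar\tau\circ\kappa=\tau+c$ extends to a smooth germ with $\kappa(0)=0$ and $\kappa'(0)=1$.
\end{lemma}

\begin{proof}
With $\kappa=sk$ the equation becomes
$$-1/k+\rho s\log k+s\bar r(sk)=-1+sr(s)+cs.$$
Apply the implicit function theorem at $(s,k)=(0,1)$.
\end{proof}

We also use the branch $(x,y)=(-2t^3,t^2)$, $t\ge0$, of the boundary of $\Delta$. On it $u_0=u_+=t$ and $u_-=-2t$, so $\mu_0$ and $\mu_-$ take the values
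$$
s_0(t)=t^2-2at^3+(b-\ep)t^4+O(t^5),\qquad s_-(t)=s_0(t)+9\ep t^4 .
$$
The function
$$
G(t)=\tau(s_-)-\tau(s_0)=\frac{9\ep t^4}{s_0s_-}+\rho\log\frac{s_-}{s_0}+r(s_-)-r(s_0)
$$
is smooth at $t=0$. Using $\rho=2b+3\ep$ we find
\begin{equation}\label{G}
G(t)-9\ep=\begin{cases}36\ep a\,t+O(t^2)&\text{if }a\ne0,\\ -36\,t^2+O(t^3)&\text{if }a=0.\end{cases}
\end{equation}
In particular $G-G(0)$ is never flat.

\begin{proposition}\label{key}
Let $(\kappa,\psi,\phi)$ be a topological equivalence between systems with normalized integrals. Then $\ep=\bar\ep$, $b=\bar b$, and $\bar\tau\circ\kappa-\tau$ is constant on $s>0$.
\end{proposition}

\begin{proof}
We have $\bar\mu_j\circ\phi=\kappa\circ\mu_j$ for each sheet. So $\kappa$ preserves $s>0$ and is increasing, and (\ref{diff}) gives $\ep=\bar\ep$. Further, $\phi$ preserves $\Gamma$, and $\kappa\circ h=\bar h\circ\kappa$ on $s\ge0$. Hence $K=\bar\tau\circ\kappa\circ\tau^{-1}$, defined near $-\infty$, extends to a homeomorphism of $\R$ with $K(T+3)=K(T)+3$.

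{\it Step 1: a second period.} By (\ref{diff}) and $\tau'(s)=s^{-2}(1+O(s))$, we have uniformly on $\Delta$
\begin{equation}\label{lim}
\tau(\mu_\pm)-\tau(\mu_0)=\ep d_\pm(\theta)+O(\sqrt y).
\end{equation}
Define $\theta_*$ by $d_+(\theta_*)=6$, and put $\omega=d_-(\theta_*)$. Given $T\in\R$, choose points $P_k\to0$ on the curve $\theta=\theta_*$ with $\tau(\mu_0(P_k))=T-3k$. At the points $\phi(P_k)$,
\begin{align*}
\bar\tau(\bar\mu_+)-\bar\tau(\bar\mu_0)&\longrightarrow K(T+6\ep)-K(T)=6\ep,\\
\bar\tau(\bar\mu_-)-\bar\tau(\bar\mu_0)&\longrightarrow K(T+\ep\omega)-K(T).
\end{align*}
Apply (\ref{lim}) to the second system. The first limit shows that $\theta(\phi(P_k))\to\theta_*$. The second limit is therefore $\ep\omega$. So the continuous function $K(T)-T$ has the periods $3$ and $\omega$.

{\it Step 2: $\omega$ is irrational.} At $(x,y)=(\theta_*,1)$ put $q_j=u_j^2-1$, so that $w_j=q_j^2-1$, and write $q=q_-$. From $\sum u_j^2=6$ and $\sum u_j^4=18$ we get
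$$
q_++q_0=3-q,\qquad q_+^2+q_0^2=9-q^2,\qquad q_+^2-q_0^2=6 .
$$
Thus $\omega=q^2-q_0^2=\frac32(q^2-1)$ and $2(9-q^2)=(3-q)^2+36/(3-q)^2$. The last equation is
$$
(3-q)^3(1+q)=12,\qquad\text{that is,}\qquad q^4-8q^3+18q^2-15=0 .
$$
If $\omega$ were rational, then $q^2$, $q^3$ and hence $q$ would be rational. So $q$ would be an integer with $(3-q)^3$ dividing $12$. But neither $2$ nor $4$ is a root. Hence $\omega$ is irrational, and $K(T)-T$ is a constant $c$.

{\it Step 3: $b=\bar b$.} The map $\phi$ induces a map $t\mapsto\bar t$ of the boundary branch. From $\bar\tau\circ\kappa=\tau+c$ we get $\bar G(\bar t)=G(t)$. We also get $\kappa(s)/s\to1$, and so $\bar t/t\to1$. By (\ref{G}) it follows that $G-9\ep=\pm g^k$ and $\bar G-9\ep=\pm\bar g^k$, with the same sign and the same $k\in\{1,2\}$, where $g$ and $\bar g$ are increasing diffeomorphism germs. Hence $\bar t=\bar g^{-1}(g(t))$ is smooth at $t=0$. Now (\ref{tau}) gives
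$$
ct^2=t^2\big(\bar\tau(\bar s_0(\bar t))-\tau(s_0(t))\big)=2(\bar\rho-\rho)\,t^2\log t+(\text{a smooth function}).
$$
Therefore $\rho=\bar\rho$, and $b=\bar b$.
\end{proof}

\subsection{Proof of Theorem \ref{pleat}.}

Let $\mu$ be normalized, and let $\kappa_c$ be the flow of $\xi\pa_s$. Let $\alpha_c$ be the function $\alpha$ in coordinates adapted to $\kappa_c\circ\mu$. By Lemma \ref{strict}, its restriction to $\Delta$, and hence its Taylor series, is well defined. Since $\kappa_c$ commutes with $h$, we have $\alpha_c=\alpha$ on $\Gamma$. In the notation (\ref{taylor}) put
$$\delta(\alpha)=a_2-aa_1.$$

\begin{lemma}\label{shift}
For all $c\in\R$ we have $\delta(\alpha_c)=\delta(\alpha)-\ep c/2$.
\end{lemma}

\begin{proof}
By Lemma \ref{adapt}, locally in $c$ we can write $\kappa_c\circ\mu=(\alpha_c\circ\pi+\ep w)\circ\psi_c$ with $\pi\circ\psi_c=\phi_c\circ\pi$, all smooth in $c$. Differentiate in $c$. Omitting $\pi$ and the index $c$, we get
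\begin{equation}\label{inf}
\xi(\alpha+\ep w)=\pa_c\alpha+Y(\alpha+\ep w),
\end{equation}
where $Y$ is the lift to $S$ of a field on the plane tangent to the cusp $x^2=4y^3$.

We pass to Taylor series. The formal fields tangent to the cusp are generated by
$$
E=3x\pa_x+2y\pa_y,\qquad H=6y^2\pa_x+x\pa_y .
$$
Indeed, after subtracting a multiple of $E$, such a field annihilates $x^2-4y^3$, and so is a multiple of $H$. Write $Y=pE+qH$ with $p,q\in\R[[x,y]]$. From (\ref{dw}) and $u^3=x+3yu$ we obtain
$$
w=xu+yu^2,\quad Ew=4w,\quad z:=Hw=8y^2u+2xu^2,\quad w^2=2x^2y+3y^2w+\tfrac12xz .
$$
Since $1,u,u^2$ are linearly independent over $\R[[x,y]]$, so are $1,w,z$.

Give $u,y,x$ the weights $1,2,3$, and write $O_k$ for terms of weight at least $k$. The left side of (\ref{inf}) is $\xi(\alpha)+\ep\xi'(\alpha)w+w^2+O_{10}$. Comparing the coefficients of $w$, $z$ and $1$ gives
$$
p=\tfrac14\xi'(\alpha)+\tfrac34\ep y^2+O_6,\qquad q=\tfrac12\ep x+O_5,\qquad
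\pa_c\alpha=\xi(\alpha)-pE\alpha-qH\alpha+O_8 .
$$
Consequently
\begin{align*}
\pa_c\alpha&=\alpha\big(\alpha-\tfrac12E\alpha\big)-\rho\alpha^2\big(\alpha-\tfrac34E\alpha\big)
-\tfrac34\ep y^2E\alpha-\tfrac12\ep xH\alpha+O_8\\
&=-\tfrac12a\,xy-\tfrac12(a^2+\ep)x^2+\tfrac12(\rho-2b-3\ep)y^3+O_7 .
\end{align*}
Thus $\pa_ca=0$, $\pa_ca_1=-a/2$ and $\pa_ca_2=-(a^2+\ep)/2$. Hence $\pa_c\delta=-\ep/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pleat}]
Take a normalized integral $\mu$, and compare it with the model having the same $\ep$ and $\bar\alpha=y+by^2$. Lemma \ref{conj} gives a smooth $\kappa$, tangent to the identity, which conjugates $h$ to $\bar h$ on $s\ge0$. After replacing $\mu$ by $\kappa\circ\mu$ we have $\alpha=y+by^2$ on $\Gamma$. By Lemma \ref{shift} we may also arrange that $\delta(\alpha)=0$. The function $\alpha(0,y)-y-by^2$ vanishes on $\Delta$, so by Lemma \ref{strict}(2) we may subtract it from $\alpha$. Now $\alpha=y+by^2+x\beta$, and $\delta(\alpha)=0$ is the restriction in Table 1.

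Clearly (2) implies (1), and (3) implies (2) by Lemma \ref{strict}(2). Suppose that $(\kappa,\psi,\phi)$ is a topological equivalence of two normal forms. By Proposition \ref{key}, $\ep=\bar\ep$ and $b=\bar b$. So $h=\bar h$, and we may take $\tau=\bar\tau$. The same proposition then gives $\kappa=\kappa_c$ on $s\ge0$, for some $c$. Lemma \ref{strict}(1), applied to $\kappa_c\circ\mu$ and $\bar\mu$, shows that $\alpha_c=\bar\alpha$ on $\Delta$. Therefore $0=\delta(\bar\alpha)=-\ep c/2$, and $c=0$. Applying Lemma \ref{strict}(1) to $\mu$ and $\bar\mu$ gives (3) and the last assertion.
\end{proof}

\subsection{Proof of Theorem \ref{analytic}.}

We use the following case of the rigidity theorem of Cerveau and Moussu \cite{CM}. {\it Let $h_1,h_2$ be non-commuting germs of holomorphic diffeomorphisms of $(\mathbf C,0)$, both tangent to the identity. If an invertible formal series conjugates both of them to convergent series, then it converges.}

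(1) Take normalized analytic integrals and analytic adapted coordinates. By Proposition \ref{key} and Lemma \ref{conj}, $\kappa$ agrees on $s\ge0$ with a smooth germ $\kappa^*$ tangent to the identity. Define germs tangent to the identity by
$$
h_1(\zeta)=\sqrt{h(\zeta^2)},\qquad h_2\big(\sqrt{s_0(t)}\big)=\sqrt{s_-(t)},\qquad k(\zeta)=\sqrt{\kappa^*(\zeta^2)},
$$
where each root is the smooth branch with derivative $1$ at the origin. The germs $h_1,h_2$ are analytic. We have $k\circ h_i=\bar h_i\circ k$ for $\zeta\ge0$, and hence for the Taylor series.

Suppose that $h_1$ and $h_2$ commute. Then $\tau(h_2(\zeta)^2)-\tau(\zeta^2)$ is invariant under $h_1$. This function is $G$ in the coordinate $\zeta=\sqrt{s_0(t)}$. The orbits of $h_1$ or of $h_1^{-1}$ tend to $0$, so $G$ would be constant, contrary to (\ref{G}).

Hence the Taylor series of $k$ converges, and so does that of $\kappa^*$. Let $\kappa^\omega$ be the sum of the latter. It conjugates $h$ to $\bar h$. The function $\bar\tau\circ\kappa^\omega-\bar\tau\circ\kappa^*$ on $s>0$ is invariant under $h$. It tends to zero at $0$, because $\kappa^\omega-\kappa^*$ is flat. So it vanishes, and $\kappa=\kappa^\omega$ on $s\ge0$.

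Take analytic coordinates adapted to $\kappa^\omega\circ\mu$. By Lemma \ref{strict}(1) the corresponding function $\alpha$ equals $\bar\alpha$ on $\Delta$, and hence everywhere. This proves (1).

(2) Let $p_j$ be the slope $\dot y/\dot x$ on the sheet $u_j$. On $\Gamma$ we have $u_0=0$ and $u_\pm=\pm\sqrt{3y}$, so (\ref{sys}) gives
$$
\frac{p_++p_--2p_0}{p_+-p_-}=-\frac{3\sqrt3}{2}L,\qquad L=\sqrt y\ \frac{\alpha_x(0,y)}{\alpha_y(0,y)} .
$$
A diffeomorphism preserving $\Gamma$ acts affinely on the slopes at each point of $\Gamma$. So the function $L$ on $\Gamma$ is invariant under smooth equivalence. By Proposition \ref{key}, so is $a=\lim_{y\to0}L/\sqrt{\mu_0}$, computed with any normalized integral.

If $a\ne0$, then $L^2/a^2=y+O(y^2)$ is analytic. Hence there is exactly one normalized analytic integral with $\mu_0=L^2/a^2$ on $\Gamma$. With $\eta(y)=\alpha(0,y)$, this equality says precisely that $\alpha$ has the form in the second line of Table 1. An analytic equivalence of two such forms preserves $L$ and $a$, so its $\kappa$ is the identity. By Lemma \ref{strict}(1) the two forms coincide. \qed

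\section{Singularities at a fold.}

Every equivalence preserves the fibres of $\pi$, so $\psi\circ\sigma=\sigma\circ\psi$. Hence $\bar\nu\circ\psi=\kappa\circ\nu$. Note also that in (\ref{pre})
\begin{equation}\label{half}
y=\tfrac12(\mu+\nu),\qquad u^3f=\tfrac12(\mu-\nu).
\end{equation}

\subsection{Proof of Theorem \ref{rigid}.}

We use Dufour's theorem on the rigidity of webs \cite{Du1}, as stated in \cite[Theorem 4.2]{DK}. {\it Let $(F_1,F_2,F_3)$ and $(\bar F_1,\bar F_2,\bar F_3)$ be triples of smooth function germs on the plane, each with pairwise independent differentials. If germs of homeomorphisms $\Phi,k_1,k_2,k_3$ satisfy $\bar F_i\circ\Phi=k_i\circ F_i$, then they are smooth diffeomorphisms.}

A fold has only two sheets, so no web is given in advance. We construct one on the space of trajectories, using broken phase curves.

{\it Step 1: chains.} Choose small $\sigma$-invariant neighbourhoods $U$ and $\bar U=\psi(U)$ of the origin, and put $Q=\mu(U)=\nu(U)$. By ampleness we may assume the following for both systems:

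\smallskip
$(*)$ on no arc of a fibre of $\mu$ do the spaces $\Lambda(P)$ lie in one hyperplane.
\smallskip

A {\it chain} of length $k$ is a sequence $(P_1,\dots,P_k)$ in $U$ with $\mu(P_{j+1})=\nu(P_j)$. Since $\mu$ and $\nu$ are submersions, the chains form a manifold $M_k$ of dimension $m+k$. Its maps $q_0=\mu(P_1)$ and $q_k=\nu(P_k)$ to $Q$ are submersions. Put $M_0=Q$, and associate with a chain the space
$$
\Pi_k=dq_0(\ker dq_k)\subset T_{q_0}Q .
$$
For a longer chain, $\Pi_k$ refers to its first $k$ points. In particular $\Pi_0=0$.

The relation $dq_0\circ(dq_k)^{-1}$ induces a linear surjection $T_{q_k}Q\to T_{q_0}Q/\Pi_k$. From $M_{k+1}=M_k\times_QU$ we see that $\Pi_{k+1}\supset\Pi_k$, and that $\Pi_{k+1}/\Pi_k$ is the image of $\Lambda(P_{k+1})$ under this surjection. Now let $N$ be a proper subspace containing $\Pi_k$. By $(*)$, for a dense set of choices of $P_{k+1}$ we have
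\begin{equation}\label{step}
\Pi_{k+1}\not\subset N,\qquad \dim\Pi_{k+1}=\dim\Pi_k+1 .
\end{equation}

{\it Step 2: general position.} Let $C$ be the manifold of chains of length $m$ with $q_0=0$. Call such a chain {\it good} if $\dim\Pi_m=m$. This is an open condition, and on good chains $\Pi_{m-1}$ is a continuously varying hyperplane.

For each nonzero $e\in T_0Q$, the good chains with $e\notin\Pi_{m-1}$ are dense in $C$. To see this, apply (\ref{step}) with $N=\Pi_k+\R e$ for $k=0,\dots,m-2$, and then with $N=\Pi_{m-1}$. At each of the first $m-1$ steps $e$ stays outside $\Pi_{k+1}$, for otherwise $\Pi_{k+1}=N$. Density passes from one length to the next, because forgetting the last point is an open map.

It follows that, for an open dense set in $C^{m+1}$, all $m+1$ chains are good and any $m$ of their hyperplanes meet only in $0$. Indeed, one can choose the chains in turn, so that each new hyperplane contains no intersection of at most $m-1$ earlier ones. The map $\psi$ induces a homeomorphism $C\to\bar C$. So we can fix chains $c_1,\dots,c_{m+1}$ such that both they and their images have this property.

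{\it Step 3: the web.} Since $c_i$ is good, the restriction of $q_0$ to $\{q_m=q_m(c_i)\}\subset M_m$ is a local diffeomorphism at $c_i$. So each $q$ near $0$ is the start of a unique chain near $c_i$ with the same end $q_m(c_i)$. Let $F_i(q)$ be the last point $P_m$ of this chain. It lies on the fixed smooth curve $\nu^{-1}(q_m(c_i))$. The map $F_i$ is a submersion to this curve, and $\ker dF_i(0)=\Pi_{m-1}(c_i)$. By the uniqueness of the chains,
$$\bar F_i\circ\kappa=\psi\circ F_i .$$

Use $F_1,\dots,F_m$ and $\bar F_1,\dots,\bar F_m$ as coordinates. Then $\kappa$ is a product of $m$ homeomorphisms of one variable, and all first partial derivatives of $F_{m+1}$ and $\bar F_{m+1}$ are nonzero. Since $m\ge2$, we can apply Dufour's theorem to $F_i,F_j,F_{m+1}$ on each coordinate $2$-plane. Hence $\kappa$ is a smooth diffeomorphism.

{\it Step 4: the maps $\psi$ and $\phi$.} Replace $\mu$ by $\kappa\circ\mu$, and choose the coordinates (\ref{pre}) for this integral. By (\ref{half}), $\psi(u,y)=(\bar u,y)$ with $\bar u^3\bar f(\bar u^2,y)=u^3f(u^2,y)$. Apply a linear form that vanishes neither at $f(0)$ nor at $\bar f(0)$, and take cube roots. The implicit function theorem shows that $\bar u$ is smooth, with $\pa\bar u/\pa u\ne0$. As $\bar u$ is odd in $u$, it equals $u\lambda(u^2,y)$ for a smooth nonvanishing $\lambda$. So $\psi$ is a diffeomorphism, and $\phi=(x\lambda(x,y)^2,y)$ on $x\ge0$. \qed

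\subsection{Proof of Theorem \ref{fold}.}

The sign $\ep$ is invariant, since it tells whether the motion goes away from the boundary of $\pi(S)$ or towards it. By (\ref{half}), every smooth equivalence between forms (\ref{pre}) is a composition of changes of the following three kinds. Conversely, each such change is induced by a diffeomorphism of the phase space, by Whitney's theorem on even functions.

\begin{itemize}
\item[(a)] Replace $\mu$ by $\kappa\circ\mu$ and keep $u$. Then $y$ becomes $\kappa(y)+O(u^6)$, and $u^3f$ becomes $u^3d\kappa_y(f)+O(u^9)$. So $X_0,X_1,X_2$ are pushed forward by $\kappa$.
\item[(b)] Substitute $\lambda(y)u$ for $u$, with $\lambda\ne0$. Then $X_j$ becomes $\lambda^{2j+3}X_j$. For $j\ge2$, $E_j$ becomes $\lambda^{3j-1}E_j$ modulo $E_1,\dots,E_{j-1}$.
\item[(c)] Substitute for $u$ a function $u+\eta(y)u^3+O(u^5)$ which is odd in $u$. Then $X_0$ is unchanged, $X_1$ becomes $X_1+3\eta X_0$, and $X_2$ becomes $X_2+5\eta X_1$ modulo $X_0$. All $E_j$ are unchanged modulo $X_0$.
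\end{itemize}
In particular, nondegeneracy is invariant.

\medskip
{\it The case $m\ge3$.} We construct a canonical frame, as in Cartan's method of equivalence. Write $X_2=\sum c_j(y)E_j$, so that $c_m(0)\ne0$. A change (b) multiplies $c_m$ by $\lambda^{8-3m}$. A change (c) keeps $c_m$ and adds $5\eta$ to $c_2$. Since $8-3m\ne0$, we can achieve
$$
c_m=\pm1,\qquad c_2=0 .
$$
These conditions are preserved only by $\lambda=\pm1$ and $\eta=0$.

The map $y\mapsto\exp(y_1E_1)\circ\dots\circ\exp(y_mE_m)(0)$ gives the unique coordinates in which $E_j=e_j$ on $y_1=\dots=y_{j-1}=0$ for all $j$. Pass to them by a change (a). Then $X_0=e_1$ and $E_j=\pa_1^{j-2}X$ for $j\ge2$, where $X=X_1$. Finally define a new variable $\bar u$ by
\begin{equation}\label{gauge}
\bar u^3+\bar u^5X^1(y)=u^3f^1(u^2,y),
\end{equation}
where the upper index denotes the first component. Taking cube roots shows that $\bar u=u+O(u^5)$ is smooth and odd. This is a change (c) with $\eta=0$, and it yields the form in Table 2.

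Now let two forms from Table 2 be equivalent. Both satisfy $c_m=\pm1$ and $c_2=0$, so $\lambda=\pm1$ and $\eta=0$. If $\lambda=1$, then $\kappa$ carries one frame to the other, and so it is the identity. Then $\bar y=y$ and $\bar X=X$ by (\ref{half}), and (\ref{gauge}) gives $\bar u=u$. Hence $\bar f=f$ on $x\ge0$. The change $(u,y,\mu)\mapsto(-u,Ry,R\mu)$ replaces $f$ by $-Rf(x,Ry)$ and preserves the restrictions in Table 2. It reduces the case $\lambda=-1$ to the case $\lambda=1$, and it also proves the converse assertion.

\medskip
{\it The case $m=2$.} Choose a function $y_2$ with $X_0y_2=0$ and $X_1y_2\ne0$. Choose $\lambda$ with $\lambda^5X_1y_2=1$, and then $y_1$ with $\lambda^3X_0y_1=1$. Make the corresponding changes (a) and (b), and take the cube root of $u^3f^1$ as the new $u$. This gives $f=(1,\,x+x^2g)$ for some $g$.

Let $\kappa=(k,l)$ relate two forms of this kind. It preserves the direction of $X_0=e_1$, so $l=l(y_2)$. By (a),
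$$
\bar u^3=u^3k_{y_1}+u^5k_{y_2}+O(u^7),\qquad
\bar u^5+\bar u^7\bar g=l'(y_2)\,(u^5+u^7g)+O(u^9).
$$
Hence $k_{y_1}=\lambda^3$ and $l'=\lambda^5$ for a nonvanishing function $\lambda(y_2)$. So
$$
k=\lambda(y_2)^3\big(y_1-\gamma(y_2)\big),\qquad\gamma(0)=0 .
$$
Conversely, any such $\lambda$ and $\gamma$ define a change that preserves the shape of $f$. The terms in $u^7$ give
$$
\lambda^2\,\bar g(0,\kappa(y))=g(0,y)-\frac{5k_{y_2}}{3k_{y_1}}
=g(0,y)+\frac53\gamma'-5\frac{\lambda'}{\lambda}(y_1-\gamma).
$$
Thus $\bar g$ satisfies the restrictions in Table 2 if and only if
$$
\gamma'=-\tfrac35\,g(0,\gamma,y_2),\qquad \lambda'=\tfrac15\,\lambda\,\pa_1g(0,\gamma,y_2).
$$
These ordinary differential equations have a solution with $\gamma(0)=0$ and $\lambda(0)=1$, which gives the normal form.

If $g$ already satisfies the restrictions, the only solutions with $\gamma(0)=0$ are $\gamma=0$ and $\lambda$ constant. Then $\kappa=(\lambda^3y_1,\lambda^5y_2)$ is linear, and (\ref{half}) gives $\bar y=\kappa(y)$ and $\bar u=\lambda u$ exactly. These maps form an equivalence precisely when $g(x,y)=\lambda^2\bar g(\lambda^2x,\kappa(y))$ for $x\ge0$. \qed

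\end{document}
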